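\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\Ber}{\mathrm{Ber}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dd}{\,\mathrm{d}}

\title[The spectral edge via percolation]{The spectral edge of sparse directed Erd\H{o}s--R\'enyi graphs via percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix $d>1$ and let $\mu_d$ be the limiting eigenvalue distribution of $n\times n$ matrices with independent $\Ber(d/n)$ entries. Coste and Zhu proved that $\mu_d$ has mass outside every centered disk of radius $r<\sqrt d$. We give a short proof, which also shows that this mass is at least $\frac18(1-r/\sqrt d)^2$ for $1\le r<\sqrt d$.

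The argument takes place on finite matrices. Keeping each edge with probability $s^{-2}$ and giving it weight $s$ can only lower the regularized log-determinant, up to a negligible error. For $s<\sqrt d$ the remaining graph is supercritical, and one long path in it makes the determinant exponentially large.
\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section{Introduction}

\subsection{Context and main result}

Fix $d>1$. Draw a directed edge at each of the $n^2$ ordered pairs of $[n]=\{1,\dots,n\}$, independently with probability $d/n$, and call $A_n$ the adjacency matrix. List its eigenvalues so that $|\lambda_1(A_n)|\ge\dots\ge|\lambda_n(A_n)|$, and set
\[
 \mu_{A_n}=\frac1n\sum_{j=1}^n\delta_{\lambda_j(A_n)}.
\]
Sah, Sahasrabudhe and Sawhney \cite{SSS} showed that $\mu_{A_n}$ has a deterministic weak limit $\mu_d$ in probability. By \cite[Theorem~2.3]{BCN} or \cite[Theorem~2.6]{Coste}, $\Prob(|\lambda_2(A_n)|>\sqrt d+\varepsilon)\to0$ for each $\varepsilon>0$, and therefore
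\begin{equation}\label{eq:support}
 \operatorname{supp}\mu_d\subseteq\{z\in\C:|z|\le\sqrt d\}.
\end{equation}
The main theorem of Coste and Zhu \cite{CZ} says that the radius $\sqrt d$ cannot be lowered. We give a new proof of it, with an explicit constant.

\begin{theorem}[Outer radius]\label{thm:main}
For all $d>1$ and $0<r<\sqrt d$,
\begin{equation}\label{eq:main}
 \mu_d\bigl(\{z:|z|>r\}\bigr)\ \ge\ \frac18\left(1-\frac{\max\{r,1\}}{\sqrt d}\right)^2\ >\ 0.
\end{equation}
Hence $\max\{|z|:z\in\operatorname{supp}\mu_d\}=\sqrt d$.
\end{theorem}

The consequence for individual eigenvalues follows as in \cite{CZ}.

\begin{corollary}[Spectral edge]
For each fixed $j\ge2$, $|\lambda_j(A_n)|\to\sqrt d$ in probability.
\end{corollary}

\begin{proof}
Let $0<r<\sqrt d$. The set $\{|z|>r\}$ is open and has positive $\mu_d$-measure, so with probability tending to one it contains a number of eigenvalues proportional to $n$. In particular it contains $\lambda_j(A_n)$. The upper bound on $|\lambda_2(A_n)|$ gives the other direction.
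\end{proof}

\subsection{Related work}

The radius $\sqrt d$ was predicted by the cavity method \cite{MNR}. McKenzie \cite{McKenzie} proved an analogous lower bound for the non-backtracking matrix. He shows that a log-determinant differs from the value it would have if the spectrum lay in a smaller disk, and our edge criterion rests on the same principle. His estimate of the log-determinant, like the proof in \cite{CZ}, comes from a recursion on a Galton--Watson tree. For regular digraphs the edge follows from the oriented Kesten--McKay law of He and Huang \cite{HH}. For a class of directed configuration models with out-degrees at least two, Bordenave and Zhu \cite{BZ} bound the second eigenvalue of the transition matrix from below through a central limit theorem for high traces. Their method needs no limiting measure, and it does not give a positive proportion of large eigenvalues.

The tools used here are classical. The interpolation of Section~\ref{sec:comparison} is of the kind used for diluted spin systems \cite{FL,BGT}. Paths of linear length in supercritical random graphs go back to Ajtai, Koml\'os and Szemer\'edi \cite{AKS}. The depth-first search argument in Section~\ref{sec:path} is that of Krivelevich and Sudakov \cite{KS}, which we need only in expectation. Jensen's formula was used for upper bounds on spectral radii by Mohanty and Rajaraman \cite{MR}. Reading an $\ell^2$ threshold from a percolation threshold is in the spirit of Lyons's work on trees \cite{Lyons}. What is new here, as far as we know, is the comparison of log-determinants under percolation and its use to locate the edge.

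\subsection{Coste and Zhu's proof}

The proof in \cite{CZ} identifies $\mu_d$ with the Brown measure of an unbounded operator on the directed Poisson--Galton--Watson tree and shows that this measure is radial. It then derives a recursion for the Hermitized resolvent, expresses the radial distribution function through that recursion, and proves that the solution does not tend to zero with the regularization.

None of these steps is needed here. They are replaced by a $2\times2$ determinant identity, the concavity of the logarithm, and a depth-first search. The two proofs share their outside inputs. One is the upper bound \eqref{eq:support}. The other is the convergence theorem of \cite{SSS}, together with the formula for the logarithmic potential by which $\mu_d$ is constructed there (Theorem~\ref{thm:SSS} below). That theorem is deep, but it only provides the limit, and we use no information about the limiting singular value laws beyond their existence.

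\subsection{Extensions}
We have not tried to optimize \eqref{eq:main}. The method bounds circular averages of the logarithmic potential from below, and it does not decide the question, raised in \cite{CZ}, of whether the support of $\mu_d$ is the whole disk.

\subsection{Organization of the paper}

Section~\ref{sec:determinant} defines the regularized determinant and computes how it depends on one entry. Section~\ref{sec:comparison} turns this into a comparison between random matrices. Section~\ref{sec:criterion} derives Theorem~\ref{thm:main} from a lower bound on the determinant, which is proved in Section~\ref{sec:path}. Section~\ref{sec:convergence} states the result of \cite{SSS} and carries out the routine passage to the limit.

\section{The logarithmic potential and the regularized determinant}\label{sec:determinant}

\begin{definition}
For $z\in\C$, $\eta>0$ and a complex $n\times n$ matrix $B$, put
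\[
 L(z)=\int\log|w-z|\dd\mu_d(w),\qquad
 \Phi_\eta(B)=\log\det(B^*B+\eta^2).
\]
\end{definition}

These two objects are linked by the following consequence of \cite{SSS}, proved in Section~\ref{sec:convergence}.

\begin{lemma}\label{lem:limit}
For Lebesgue-almost every $z\in\C$,
\[
 L(z)=\lim_{\eta\downarrow0}\ \lim_{n\to\infty}\ \frac1{2n}\,\E\,\Phi_\eta(A_n-z).
\]
\end{lemma}

Since $n\to\infty$ comes first, our error terms may depend on $\eta$ in any way. The letter $C$ denotes constants that may change from line to line and never depend on $n$.

\subsubsection*{Changing one entry.}
Let $E_{ij}$ be the matrix with a $1$ in position $(i,j)$ and zeros elsewhere. For real $a$, write
\[
 \Delta_{ij}^a(B)=\Phi_\eta(B+aE_{ij})-\Phi_\eta(B).
\]
At a typical position, this increment is close to a concave increasing function of $a^2$.

\begin{lemma}\label{lem:entry}
For every $B$ and $\eta>0$ there are numbers $x_{ij}(B)\ge0$ such that, for all real $a$,
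\[
 \max_{i,j}|\Delta_{ij}^a(B)|\le C,\qquad
 \sum_{i,j}\Bigl|\Delta_{ij}^a(B)-\log\bigl(1+a^2x_{ij}(B)\bigr)\Bigr|\le Cn^{3/2},
\]
where $C$ depends only on $a$ and $\eta$.
\end{lemma}

\begin{proof}
Put $P=B^*B+\eta^2$, $Q=BB^*+\eta^2$ and $K=BP^{-1}=Q^{-1}B$. Block multiplication shows that
\[
 H=\begin{pmatrix}\eta&B\\-B^*&\eta\end{pmatrix}
 \qquad\text{has inverse}\qquad
 H^{-1}=\begin{pmatrix}\eta Q^{-1}&-K\\K^*&\eta P^{-1}\end{pmatrix},
\]
and $\det H=\det P=e^{\Phi_\eta(B)}$. Adding $aE_{ij}$ to $B$ adds $a$ to the entry $(i,n+j)$ of $H$ and $-a$ to the entry $(n+j,i)$. The determinant formula for a rank-two perturbation gives
\begin{equation}\label{eq:rank-two}
 e^{\Delta_{ij}^a(B)}
 =\det\left[I_2+\begin{pmatrix}0&a\\-a&0\end{pmatrix}
 \begin{pmatrix}\eta(Q^{-1})_{ii}&-K_{ij}\\ \overline{K_{ij}}&\eta(P^{-1})_{jj}\end{pmatrix}\right]
 =|1+aK_{ij}|^2+a^2x_{ij},
\end{equation}
where $x_{ij}=\eta^2(Q^{-1})_{ii}(P^{-1})_{jj}\in[0,\eta^{-2}]$. The singular values of $K$ have the form $\sigma/(\sigma^2+\eta^2)$, so $\|K\|\le1/\eta$. Thus \eqref{eq:rank-two} is at most $C_0=(1+|a|/\eta)^2+a^2/\eta^2$. The same bound for the pair $(B+aE_{ij},-a)$ shows that \eqref{eq:rank-two} is at least $1/C_0$. This proves the first claim.

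The logarithm is $C_0$-Lipschitz on $[1/C_0,\infty)$, so
\[
 \bigl|\Delta_{ij}^a(B)-\log(1+a^2x_{ij})\bigr|\le C_0\bigl||1+aK_{ij}|^2-1\bigr|\le C|K_{ij}|.
\]
By Cauchy--Schwarz, $\sum_{i,j}|K_{ij}|\le n\|K\|_{\mathrm{HS}}\le n^{3/2}/\eta$, which gives the second claim.
\end{proof}

\section{The comparison inequality}\label{sec:comparison}

Replacing independent sparse entries by rarer and larger ones, without raising their second moment, cannot increase $\E\,\Phi_\eta$ by more than $O(\sqrt n)$. We will use this twice: once to percolate the graph, and once to delete edges.

\begin{proposition}\label{prop:comparison}
Let $0<a\le b$ and $\alpha,\beta\in[0,n]$ satisfy $\alpha a^2\ge\beta b^2$. Fix a complex $n\times n$ matrix $M$ and a set of positions $\Lambda\subseteq[n]^2$. Let $X$ and $Y$ vanish outside $\Lambda$ and have independent entries on $\Lambda$, distributed as $a\,\Ber(\alpha/n)$ and $b\,\Ber(\beta/n)$ respectively. Then
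\[
 \E\,\Phi_\eta(M+X)\ge\E\,\Phi_\eta(M+Y)-C\sqrt n,
\]
where $C$ depends only on $a,b,\alpha,\beta,\eta$.
\end{proposition}

\begin{proof}
For $t\in[0,1]$, let $Z_t$ vanish outside $\Lambda$ and have independent entries on $\Lambda$ with law
\[
 \delta_0+t\,\frac\alpha n(\delta_a-\delta_0)+(1-t)\,\frac\beta n(\delta_b-\delta_0).
\]
Then $Z_1$ has the law of $X$ and $Z_0$ has the law of $Y$. Put $B_t=M+Z_t$, and let $B_t^{ij}$ be the same matrix with the entry $(i,j)$ of $Z_t$ set to zero. The function $g(t)=\E\,\Phi_\eta(B_t)$ is a polynomial, and the product rule gives
\[
 g'(t)=\frac1n\sum_{(i,j)\in\Lambda}\E\bigl[\alpha\,\Delta_{ij}^a(B_t^{ij})-\beta\,\Delta_{ij}^b(B_t^{ij})\bigr].
\]
We have $\Prob(B_t^{ij}\ne B_t)\le(\alpha+\beta)/n$, and the increments are bounded by Lemma~\ref{lem:entry}. Replacing $B_t^{ij}$ by $B_t$ therefore changes each expectation by at most $C/n$, and the right side by at most $C$. The second part of Lemma~\ref{lem:entry}, applied to $B_t$, now yields
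\[
 g'(t)\ge\frac1n\sum_{(i,j)\in\Lambda}\E\Bigl[\alpha\log\bigl(1+a^2x_{ij}(B_t)\bigr)-\beta\log\bigl(1+b^2x_{ij}(B_t)\bigr)\Bigr]-C\sqrt n.
\]
Every term of the sum is nonnegative, because for $x\ge0$ concavity gives
\[
 \alpha\log(1+a^2x)\ge\frac{\alpha a^2}{b^2}\log(1+b^2x)\ge\beta\log(1+b^2x).
\]
Integrating $g'(t)\ge-C\sqrt n$ over $[0,1]$ completes the proof.
\end{proof}

\section{The edge criterion}\label{sec:criterion}

Recall that the mean of $\log|w-z|$ over the circle $|z|=r$ is $\log\max\{|w|,r\}$. Since $\mu_d$ has compact support, Fubini's theorem gives Jensen's formula
\begin{equation}\label{eq:jensen}
 J(r):=\int\log^+\frac{|w|}r\dd\mu_d(w)=\frac1{2\pi}\int_0^{2\pi}L(re^{i\theta})\dd\theta-\log r,\qquad r>0.
\end{equation}
So $\mu_d$ has mass outside the disk of radius $r$ exactly when the mean of $L$ over its boundary exceeds $\log r$. The next proposition supplies the excess.

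\begin{proposition}\label{prop:lower}
Let $1\le s<\sqrt d$ and $\kappa=(1-s/\sqrt d)^2$. For every $\eta>0$ and $0<|z|<s$,
\[
 \liminf_{n\to\infty}\frac1{2n}\,\E\,\Phi_\eta(A_n-z)\ge\log|z|+\kappa\log\frac s{|z|}.
\]
\end{proposition}

Here is the idea. By Proposition~\ref{prop:comparison}, we may keep each edge with probability $s^{-2}$ and give it weight $s$. The new mean degree $d/s^2$ exceeds $1$ precisely because $s<\sqrt d$. A depth-first search then finds a forest containing a directed path with about $\kappa n$ vertices, and Proposition~\ref{prop:comparison} lets us delete all edges outside the forest. The shifted matrix of the forest has determinant of modulus $|z|^n$, but the path gives it a singular value of order at most $(|z|/s)^{\kappa n}$. The regularization raises that singular value to at least $\eta$, and so gains a factor of order $(s/|z|)^{\kappa n}$. The details are in Section~\ref{sec:path}. We first deduce the theorem.

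\begin{proof}[Proof of Theorem~\ref{thm:main}]
By monotonicity in $r$, we may assume $1\le r<\sqrt d$. Take $s=(r\sqrt d)^{1/2}\in(r,\sqrt d)$. The bound in Proposition~\ref{prop:lower} does not depend on $\eta$, so Lemma~\ref{lem:limit} gives
\[
 L(z)\ge\log|z|+\kappa\log(s/|z|)\qquad\text{for almost every $z$ with }0<|z|<s.
\]
By \eqref{eq:jensen}, $J(u)\ge\kappa\log(s/u)$ for almost every $u\in(r,s)$. As $J$ is nonincreasing, letting $u\downarrow r$ gives
\[
 J(r)\ge\kappa\log(s/r)=\tfrac\kappa2\log(\sqrt d/r).
\]
On the other hand, \eqref{eq:support} implies $J(r)\le\mu_d(\{|z|>r\})\log(\sqrt d/r)$. Hence
\[
 \mu_d(\{|z|>r\})\ge\frac\kappa2=\frac12\Bigl(1-\bigl(r/\sqrt d\bigr)^{1/2}\Bigr)^2\ge\frac18\bigl(1-r/\sqrt d\bigr)^2.
\]
This is \eqref{eq:main}. Combined with \eqref{eq:support}, it shows that the outer radius is $\sqrt d$.
\end{proof}

\section{Proof of the lower bound on the determinant}\label{sec:path}

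We prove Proposition~\ref{prop:lower}. Fix $s,z,\eta$ as in its statement, put $\rho=s/\sqrt d<1$, and take $n$ large.

\subsubsection*{Step 1: percolation.}
Let $A'$ have independent $\Ber(p)$ entries, where $p=d/(s^2n)=1/(\rho^2n)$. Proposition~\ref{prop:comparison} with $M=-zI$, $\Lambda=[n]^2$, $(a,\alpha)=(1,d)$ and $(b,\beta)=(s,d/s^2)$ gives
\begin{equation}\label{eq:percolation}
 \E\,\Phi_\eta(A_n-z)\ge\E\,\Phi_\eta(sA'-z)-C\sqrt n.
\end{equation}

\subsubsection*{Step 2: a forest with a long path.}
Following \cite{KS}, we read entries of $A'$ one at a time. We maintain a partition of $[n]$ into a set $S$ of finished vertices, a stack $U$, and a set $T$ of unvisited vertices. Initially $T=[n]$. At each step:
\begin{itemize}
\item If $U$ is empty, move the smallest vertex of $T$ onto $U$.
\item Otherwise let $v$ be the top of $U$, and take the smallest $w\in T$ for which $A'_{vw}$ is unread. Read this entry, and move $w$ onto $U$ if it equals $1$. If there is no such $w$, move $v$ to $S$.
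\end{itemize}
Stop as soon as $m=\lfloor(1-\rho)n\rfloor$ vertices have left $T$. Let $N$ be the number of entries read, let $k\ge1$ be the final size of $U$, and let $F$ be the matrix obtained from $A'$ by setting all unread entries to zero.

Each $1$ that is read is an edge to a previously unvisited vertex. So $F$ is the adjacency matrix of an oriented forest with at most $m$ edges, and the final stack is a directed path of this forest with $k$ vertices. Given the past, each new entry equals $1$ with probability $p$. Thus $p\,\E N$ is the expected number of edges of $F$, and $\E N\le m/p$. When the search stops, every position in $S\times T$ has been read, so
\[
 N\ge(m-k)(n-m)\ge(m-k)\rho n.
\]
Taking expectations gives $m-\E k\le m/(p\rho n)=\rho m$, and therefore
\begin{equation}\label{eq:long-path}
 \E k\ge(1-\rho)m\ge\kappa n-1.
\end{equation}

Now condition on the history of the search. This fixes $F$ and the set $\Lambda$ of unread positions. The matrix $A'-F$ vanishes outside $\Lambda$, and its entries on $\Lambda$ are still independent $\Ber(p)$ variables. Apply Proposition~\ref{prop:comparison} with $M=sF-z$, $a=b=s$, $\alpha=d/s^2$ and $\beta=0$. Its constant does not depend on $M$ or $\Lambda$, so averaging over the history gives
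\begin{equation}\label{eq:deletion}
 \E\,\Phi_\eta(sA'-z)\ge\E\,\Phi_\eta(sF-z)-C\sqrt n.
\end{equation}

\subsubsection*{Step 3: the determinant of the forest.}
Put $B=sF-z$. Since $F$ is nilpotent,
\[
 |\det B|=|z|^n,\qquad B^{-1}=-\sum_{\ell\ge0}s^\ell z^{-\ell-1}F^\ell.
\]
Let $u$ and $v$ be the first and last vertices of the path found in Step 2. This path is the only directed walk from $u$ to $v$ in the forest, so $\|B^{-1}\|\ge|(B^{-1})_{uv}|=s^{k-1}/|z|^k$. Writing $\sigma_j$ for the singular values of $B$, and keeping only the largest factor of the product below, we get
\[
 \det(B^*B+\eta^2)=|\det B|^2\prod_{j=1}^n\Bigl(1+\frac{\eta^2}{\sigma_j^2}\Bigr)
 \ge|z|^{2n}\,\eta^2\|B^{-1}\|^2
 \ge|z|^{2n}\Bigl(\frac\eta s\Bigr)^2\Bigl(\frac s{|z|}\Bigr)^{2k}.
\]
Take logarithms and expectations. Since $|z|<s$, \eqref{eq:percolation}, \eqref{eq:long-path} and \eqref{eq:deletion} combine to give
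\[
 \E\,\Phi_\eta(A_n-z)\ge2n\log|z|+2(\kappa n-1)\log\frac s{|z|}+2\log\frac\eta s-C\sqrt n.
\]
Dividing by $2n$ and letting $n\to\infty$ proves Proposition~\ref{prop:lower}.\qed

\section{Convergence of the logarithmic potential}\label{sec:convergence}

It remains to prove Lemma~\ref{lem:limit}. Let $\nu_{n,z}$ be the empirical measure of the singular values of $A_n-z$. We use the theorem of Sah, Sahasrabudhe and Sawhney in the following form.

\begin{theorem}[\cite{SSS}]\label{thm:SSS}
Let $d>1$. The measures $\mu_{A_n}$ converge weakly in probability to a deterministic probability measure $\mu_d$. For Lebesgue-almost every $z\in\C$, the measures $\nu_{n,z}$ converge weakly in probability to a deterministic probability measure $\nu_z$ on $[0,\infty)$, and
\begin{equation}\label{eq:girko}
 \int\log|w-z|\dd\mu_d(w)=\int\log t\dd\nu_z(t).
\end{equation}
\end{theorem}

The first sentence is \cite[Theorem~1.1]{SSS}, and the second is how that theorem is obtained. Section~15 of \cite{SSS} checks the two hypotheses of Girko's Hermitization lemma \cite[Lemma~4.3 and Remark~4.4]{BC}: the convergence of $\nu_{n,z}$, by \cite[Lemmas~4.1 and~11.1]{SSS}, and the uniform integrability of the logarithm. The conclusion of the Hermitization lemma is the existence of $\mu_d$ together with \eqref{eq:girko}.

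\begin{proof}[Proof of Lemma~\ref{lem:limit}]
Fix $z$ as in Theorem~\ref{thm:SSS}. The mean measures $\E\nu_{n,z}$ converge weakly to $\nu_z$, and their second moments satisfy
\[
 \int t^2\dd(\E\nu_{n,z})(t)=\frac1n\,\E\|A_n-z\|_{\mathrm{HS}}^2\le2d+2|z|^2.
\]
The function $\log(t^2+\eta^2)$ is continuous on $[0,\infty)$ and is $o(t^2)$ at infinity, so it is uniformly integrable for these measures. Hence
\[
 \frac1{2n}\,\E\,\Phi_\eta(A_n-z)=\frac12\int\log(t^2+\eta^2)\dd(\E\nu_{n,z})(t)
 \xrightarrow[n\to\infty]{}\frac12\int\log(t^2+\eta^2)\dd\nu_z(t)<\infty.
\]
As $\eta\downarrow0$, monotone convergence shows that the right side decreases to $\int\log t\dd\nu_z(t)$, which equals $L(z)$ by \eqref{eq:girko}.
\end{proof}

\end{document}
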